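\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Exact gravitational Faraday rotation of light scattered\\ in the Kerr--Newman--Taub--NUT space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the gravitational Faraday rotation $\chi$ of light scattered in the Kerr--Newman--Taub--NUT space-time, for a remote source and observer and without assuming weak deflection. It obeys the exact law $\sin(\chi/2)=\mathcal A\cos\vartheta$. Here $\vartheta$ is the angle between the spin axis and the bisector of the incoming and outgoing directions, and $\mathcal A$ is an explicit function of the constants of motion. We use this law to identify all rays that suffer no rotation, and to obtain the second and third post-Minkowskian orders to all orders in the spin. The weak deflection series is carried two orders beyond its leading term. That term is proportional to $a(5m^2+5l^2+Q^2)$, which corrects the previously reported contribution of the NUT charge $l$.
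\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rotating mass turns the plane of polarisation of a passing light ray \cite{Skrotskii,Plebanski}. In geometrical optics this gravitational Faraday rotation results from parallel transport along a null geodesic. For black holes of Petrov type D the transport is controlled by the Walker--Penrose constant \cite{WalkerPenrose,ConnorsStark}.

Ishihara, Takahashi and Tomimatsu \cite{Ishihara} measured the rotation against the plane spanned by the incoming and outgoing directions. For weak deflection by a Kerr black hole they found $\chi=5\pi am^2\cos\theta_{\rm o}/(4r_{\min}^3)$. Corrections for a finite distance are given in \cite{Li}. Chen, Chung, Huang and Kim \cite{Chen} recovered the effect from scattering amplitudes, and computed its part of order $m^2$ through the fourteenth order in the spin. Their method has been extended to effective theories of gravity \cite{Jeong}, and amplitudes for gravitational waves on Kerr are now known to high post-Minkowskian order at quadratic order in the spin \cite{AllOrder}.

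Exact expressions for the Kerr rotation also exist, in several conventions \cite{Ishihara,Brodutch,Farooqui}. They give the angle in terms of data at the two ends of the ray, which have to be found by integrating the geodesic. The size and sign of the effect remain hidden in cancellations between these data. Closed rays and photon rings are treated in \cite{Parvin,Salehi}.

For the Taub--NUT space-time the rotation vanishes \cite{NouriZonoz}. The Kerr--Newman--Taub--NUT (KNTN) space-time, with mass $m$, spin $a$, electric charge $Q$ and NUT charge $l$, was studied by Guo \cite{Guo}. With the definition of \cite{Ishihara} and an expansion to third order in all four parameters, that work arrived at
\begin{equation}\label{guo}
\chi=\frac{\pi a\,(5m^2+Q^2+20l^2)\cos\theta_{\rm o}}{4r_{\min}^3},
\end{equation}
and left strong deflection open.

Here we solve the same problem for every scattering ray. We show that
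\begin{equation}\label{intro-law}
\sin\frac{\chi}{2}=\mathcal A\cos\vartheta,\qquad
\mathcal A=\sqrt{Y(T)}\,\sin\left[a\int_0^T\left(\frac1X-\frac1Y\right)\mathrm d\tau\right].
\end{equation}
The angle $\vartheta$ lies between the spin axis and the bisector of the two directions of propagation, $T$ is the total Mino time, and $X$ and $Y$ are Weierstrass functions fixed by the constants of motion. To our knowledge this factorisation is new even for Kerr. The integrand is non-negative, so the cancellations just mentioned have been carried out exactly. We deduce which rays are not rotated, a formula through third order in $(m,l,Q)$ that is exact in $a$, and the complete series through fifth order. We confirm the terms in $m^2$ and $Q^2$ of (\ref{guo}), and find that $20l^2$ must be replaced by $5l^2$.

Section \ref{sec:formal} reduces the transport of the polarisation to the rotation of a frame in Euclidean space. Section \ref{sec:exact} derives the exact law and its zeros, and Sec.~\ref{sec:weak} treats weak deflection. We conclude in Sec.~\ref{sec:concl}. Two calculations are placed in the Appendix.

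\section{Formal description of the Faraday effect in KNTN space-time}\label{sec:formal}

We write the metric as $\mathrm ds^2=-(e^0)^2+(e^1)^2+(e^2)^2+(e^3)^2$, with
\begin{equation}
\begin{aligned}
e^0&=\sqrt{\Delta/\Sigma}\,(\mathrm dt-p\,\mathrm d\phi),&
e^1&=\sqrt{\Sigma/\Delta}\,\mathrm dr,\\
e^2&=\sqrt\Sigma\,\mathrm d\theta,&
e^3&=\frac{\sin\theta}{\sqrt\Sigma}\left[(r^2+a^2+l^2)\,\mathrm d\phi-a\,\mathrm dt\right].
\end{aligned}
\end{equation}
Here $x=\cos\theta$, $y=l+ax$, and
\begin{equation}
\Sigma=r^2+y^2,\qquad \Delta=r^2-2mr+a^2-l^2+Q^2,\qquad p=a(1-x^2)-2lx .
\end{equation}
A ray of unit energy has axial angular momentum $\lambda$ and Carter constant $\eta$. Put
\begin{equation}
K=\kappa^2=\eta+(\lambda-a)^2,\qquad c=a^2+l^2-a\lambda,\qquad P=r^2+c .
\end{equation}
A dot denotes the derivative in Mino time $\tau$, which is $\Sigma$ times the affine derivative. The separated geodesic equations \cite{Carter,Guo} are
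\begin{equation}\label{geo}
\dot r^2=R(r)=P^2-K\Delta,\qquad \beta^2+\gamma^2=K,\qquad
\dot\phi=\frac{\gamma}{\sin\theta}+\frac{aP}{\Delta},
\end{equation}
where $\beta=\dot\theta$ and $\gamma=(\lambda-p)/\sin\theta$. The frame components of the wave vector are $k=\Sigma^{-1/2}(P/\sqrt\Delta,\ \dot r/\sqrt\Delta,\ \beta,\ \gamma)$.

A \emph{scattering ray} comes from $r=+\infty$, turns at a simple root $r_{\min}$ of $R$ and returns to $r=+\infty$, with $\Delta>0$ and $\Sigma>0$ throughout. For such a ray $K>0$, since otherwise $R=P^2$ has no simple root. We take $\kappa>0$. It follows from (\ref{geo}) that $P>|\dot r|$. The source (s) is at $\tau=0$ and the observer (o) is at $\tau=T$. The radial motion enters through
\begin{equation}\label{TPsi}
T=2\int_{r_{\min}}^\infty\frac{\mathrm dr}{\sqrt R},\qquad
\Psi=\int_0^T\frac{aP}{\Delta}\,\mathrm d\tau .
\end{equation}
Rays that meet the axis are included by continuity.

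The polarisation $f$ satisfies $k\cdot f=0$ and $\nabla_kf=0$. The form $r\,e^0\wedge e^1+y\,e^2\wedge e^3$ and its dual are conformal Killing--Yano forms \cite{FKK}. Their values on the pair $(k,f)$ are therefore constant, and combine into the Walker--Penrose constant
\begin{equation}
K_{\rm WP}=(r-\mathrm iy)\left[(k^0f^1-k^1f^0)+\mathrm i\,(k^2f^3-k^3f^2)\right].
\end{equation}
Far away, the spatial legs of the frame are identified with the Euclidean vectors $\mathbf e_r,\mathbf e_\theta,\mathbf e_\phi$. Along the whole ray we define the Euclidean unit vectors
\begin{equation}
\mathbf u=\frac{\beta\,\mathbf e_\theta+\gamma\,\mathbf e_\phi}{\kappa},\qquad
\mathbf w=\mathbf e_r\times\mathbf u=\frac{\beta\,\mathbf e_\phi-\gamma\,\mathbf e_\theta}{\kappa}.
\end{equation}
Adding a multiple of $k$ to $f$ does not change $K_{\rm WP}$, so we may take $f^0=0$. Then $f^1=-\sqrt\Delta\,(\beta f^2+\gamma f^3)/\dot r$. Since $P/\dot r\to-1$ at the source and $+1$ at the observer,
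\begin{equation}
K_{\rm WP}/\kappa=(\mathbf f\cdot\mathbf u+\mathrm i\,\mathbf f\cdot\mathbf w)_{\rm s}
=(-\mathbf f\cdot\mathbf u+\mathrm i\,\mathbf f\cdot\mathbf w)_{\rm o}.
\end{equation}
The directions of propagation are $\mathbf k_{\rm s}=-\mathbf e_r(0)$ and $\mathbf k_{\rm o}=\mathbf e_r(T)$. Hence $(\mathbf k_{\rm s},\mathbf f_{\rm s})$ is taken to $(\mathbf k_{\rm o},\mathbf f_{\rm o})$ by the rotation
\begin{equation}\label{S}
\mathcal S:\ (-\mathbf e_r,-\mathbf u,\mathbf w)_{\rm s}\longmapsto(\mathbf e_r,\mathbf u,\mathbf w)_{\rm o}.
\end{equation}

It remains to find how the triad $(\mathbf e_r,\mathbf u,\mathbf w)$ moves. Let $\hat{\mathbf z}$ point along $\theta=0$. Its components in the triad are
\begin{equation}\label{Gamma}
\Gamma=\left(x,\ \frac{\dot x}{\kappa},\ \frac{\lambda-p}{\kappa}\right).
\end{equation}
By (\ref{geo}), $\dot{\mathbf e}_r=\kappa\mathbf u+(aP/\Delta)\,\hat{\mathbf z}\times\mathbf e_r$. The angular velocity of the triad is thus $\kappa\mathbf w+\Omega_r\mathbf e_r+(aP/\Delta)\hat{\mathbf z}$ for some $\Omega_r$, and this gives $\hat{\mathbf z}\cdot\dot{\mathbf w}=-\Omega_r\dot x/\kappa$. On the other hand, (\ref{Gamma}) gives $\hat{\mathbf z}\cdot\dot{\mathbf w}=2y\dot x/\kappa$. So $\Omega_r=-2y$ wherever $\dot x\ne0$, and by continuity in general:
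\begin{equation}\label{Omega}
\bm\Omega=\kappa\,\mathbf w-2y\,\mathbf e_r+\frac{aP}{\Delta}\,\hat{\mathbf z}.
\end{equation}

\section{Derivation of the exact Faraday rotation angle}\label{sec:exact}

\subsection{The angle as a component of a quaternion}

Let $\alpha\in[0,\pi)$ be the angle between $\mathbf k_{\rm s}$ and $\mathbf k_{\rm o}$. We exclude exact backscattering, for which there is no scattering plane. The rotation $\mathcal S$ is a right-handed rotation by an angle $\chi$ about $\mathbf k_{\rm s}$, followed by the rotation by $\alpha$ about $\mathbf k_{\rm s}\times\mathbf k_{\rm o}$. The second factor preserves the components of the polarisation parallel and normal to the scattering plane. So $\chi$, defined modulo $2\pi$, is the Faraday angle of \cite{Ishihara,Guo}.

As in the classical theory of the top \cite{Whittaker}, we use unit quaternions. Vectors are identified with imaginary quaternions, with units $E_1,E_2,E_3$ and $E_1E_2=E_3$. We write $Z=Z_0+\sum_jZ_jE_j$. Let $F(\tau)$ rotate $(E_1,E_2,E_3)$ into $(\mathbf e_r,\mathbf u,\mathbf w)$. By (\ref{Omega}),
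\begin{equation}\label{G}
F=\exp\left(\frac{\hat{\mathbf z}}2\int_0^\tau\frac{aP}{\Delta}\,\mathrm d\tau'\right)G,\qquad
\dot G=\tfrac12\,G\,(\kappa E_3-2yE_1),\qquad G^{-1}\hat{\mathbf z}\,G=\Gamma .
\end{equation}
The equation for $G$ is autonomous, and defines $G$ and $x$ for all real $\tau$.

Put $U=F(0)^{-1}F(T)$. The incoming triad in (\ref{S}) corresponds to $F(0)E_3$. Relative to this triad, $\mathcal S$ is the quaternion
\begin{equation}
-E_3U=U_3+U_2E_1-U_1E_2-U_0E_3 .
\end{equation}
It also equals $(\cos\frac\alpha2+\nu\sin\frac\alpha2)(\cos\frac\chi2+E_1\sin\frac\chi2)$, with $\nu$ a unit vector orthogonal to $E_1$. This fixes a value of $\chi$ modulo $4\pi$, for which
\begin{equation}\label{twist}
\cos\frac\alpha2\,\sin\frac\chi2=U_2,\qquad \cos\frac\alpha2\,\cos\frac\chi2=U_3 .
\end{equation}

\subsection{Factorisation of the polar motion}

Since $a(\lambda-p)=y^2-c$, the identity $|\Gamma|=1$ reads
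\begin{equation}\label{calF}
\dot y^2=\mathcal F(y)=K\left[a^2-(y-l)^2\right]-(y^2-c)^2 .
\end{equation}
In this subsection we assume that $a\neq0$ and that $\mathcal F$ has only simple roots. Then $x(\tau)$ is analytic, periodic and not constant. Such rays are dense, and the final formulae extend to the others by continuity.

We treat the two end times $\tau_-$, $\tau_+$ and the angle $\Psi$ as independent variables. Define
\begin{equation}
U=G_-^{-1}\,\mathrm e^{\Psi\hat{\mathbf z}/2}\,G_+,\qquad V=\Gamma_-U=U\Gamma_+=2\,\partial_\Psi U,\qquad M=V_2+\mathrm iU_2,
\end{equation}
where the subscripts $\pm$ denote values at $\tau_\pm$. The ray itself has $\tau_-=0$, $\tau_+=T$ and $\Psi$ as in (\ref{TPsi}). Note that $\partial_\Psi M=\mathrm iM/2$. We abbreviate
\begin{equation}
d=x_+-x_-,\qquad s=y_++y_-,\qquad g=(\dot x_++\dot x_-)/d .
\end{equation}
We compute $M$ in three steps.

\emph{Dependence on the end times.} For $Z=U$ or $Z=V$, Eq.~(\ref{G}) gives
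\begin{equation}\label{dZ}
\partial_\pm Z_2=-\tfrac12\kappa Z_1-y_\pm Z_3 .
\end{equation}
From (\ref{Gamma}),
\begin{equation}\label{dGamma}
\Gamma_+-\Gamma_-=d\,E_1+\frac{\dot x_+-\dot x_-}{\kappa}\,E_2+\frac{sd}{\kappa}\,E_3 .
\end{equation}
The scalar part of $\Gamma_-Z=Z\Gamma_+$ says that (\ref{dGamma}) is orthogonal to $Z$, that is, $d\,(\kappa Z_1+sZ_3)+(\dot x_+-\dot x_-)Z_2=0$. With (\ref{dZ}) this becomes
\begin{equation}
d\,(\partial_++\partial_-)Z_2=Z_2\,(\partial_++\partial_-)\,d .
\end{equation}
By analyticity, $M/d$ depends only on $\Psi$ and on $\tau_+-\tau_-$. This is the origin of the factorisation.

\emph{The modulus.} The quaternions $U$ and $V$ form an orthonormal basis of the plane $\{Z:\Gamma_-Z=Z\Gamma_+\}$. This plane is the fixed set of the orthogonal involution $Z\mapsto-\Gamma_-Z\Gamma_+$. The projection of $E_2$ onto it is therefore
\begin{equation}\label{Pi}
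\Pi=U_2U+V_2V=\tfrac12\,(E_2-\Gamma_-E_2\Gamma_+).
\end{equation}
Multiplying on the left by $\Gamma_-$ and using (\ref{dGamma}), we obtain
\begin{equation}\label{N}
N=U_2V-V_2U=\tfrac12\,(\Gamma_-E_2+E_2\Gamma_+)=\frac{d}{2\kappa}\,(-g+sE_1-\kappa E_3).
\end{equation}
Since $|M|=|N|$,
\begin{equation}\label{Ydef}
|M|^2=\frac{d^2}{4}\,Y,\qquad Y=1+\frac{g^2+s^2}{K}.
\end{equation}
By the first step, $Y$ is a function of $\tau_+-\tau_-$ alone. This statement is a form of the Euler--Lagrange addition theorem for the quartic $\mathcal F$; compare \cite{WW}. In the Appendix we verify that
\begin{equation}\label{C}
\dot Y^2=\mathcal C(Y),\qquad
\mathcal C(Y)=(Y-1)\left[KY^2-4cY+4(a^2-l^2)\right]-4l^2 .
\end{equation}
By (\ref{Ydef}), $Y\simeq4/(K\tau^2)$ near $\tau=0$. Thus $Y$ is the solution of (\ref{C}) with a pole at the origin, and equals $(4/K)\wp(\tau)+(K+4c)/(3K)$ for the Weierstrass function of this cubic. Because $\mathcal C(1)\le0$, we have $Y\geq1$ on the real axis. We write $\sqrt Y$ for the branch that behaves as $2/(\kappa\tau)$. Continued along the real axis, it changes sign at each pole of $Y$.

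\emph{The phase.} By (\ref{dZ}) and (\ref{N}),
\begin{equation}
|M|^2\,\partial_+\arg M=V_2\,\partial_+U_2-U_2\,\partial_+V_2
=\tfrac12\kappa N_1+y_+N_3=-\tfrac14\,a\,d^2 .
\end{equation}
Hence $\partial_+\arg M=-a/Y$. For $\Psi=0$ and $\tau_+\to\tau_-$, both $M$ and $\frac12d\sqrt Y$ tend to $\dot x_-/\kappa$. For the ray we conclude that
\begin{equation}\label{M}
M=\tfrac12\,d\,\sqrt{Y(T)}\;\mathrm e^{\mathrm i\delta},\qquad
\delta=\frac\Psi2-a\int_0^T\frac{\mathrm d\tau}{Y}.
\end{equation}

The imaginary part of (\ref{M}) is $U_2$. To find $U_3$, note that $|M|^2U=U_2\Pi-V_2N$. From (\ref{Pi}) and (\ref{N}) we have $2K\Pi_3=\dot x_-(\lambda-p_+)+\dot x_+(\lambda-p_-)$ and $N_3=-d/2$. Therefore
\begin{equation}\label{U3}
U_3=\frac{\cos\delta+H\sin\delta}{\sqrt{Y(T)}},\qquad
H=\frac{\dot x_{\rm s}(\lambda-p_{\rm o})+\dot x_{\rm o}(\lambda-p_{\rm s})}{K\,(x_{\rm o}-x_{\rm s})}.
\end{equation}

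\subsection{The radial motion and the exact law}

The two terms of $\delta$ can be given the same form. Define
\begin{equation}
X=\frac{2(P-\dot r)}{K}=\frac{2\Delta}{P+\dot r}>0 .
\end{equation}
Since $\dot r(T-\tau)=-\dot r(\tau)$, we have $P/\Delta=1/X(\tau)+1/X(T-\tau)$. Hence $\Psi=2a\int_0^T\mathrm d\tau/X$. The equations $\ddot r=2rP-K(r-m)$ and $\Delta=XP-KX^2/4$ give, respectively,
\begin{equation}\label{Xrel}
\begin{aligned}
\dot X&=-2r(X-1)-2m,\\
r^2(X-1)+2mr&=\tfrac14KX^2-cX+a^2-l^2+Q^2 .
\end{aligned}
\end{equation}
Eliminating $r$, and writing $\mu^2=m^2+l^2$, we find
\begin{equation}\label{Xode}
\dot X^2=\mathcal C(X)+S(X),\qquad S(X)=4\left[\mu^2+Q^2(X-1)\right].
\end{equation}
At the source $X\simeq4/(K\tau^2)$, just as for $Y$. At the observer $X\to1$, and (\ref{Xrel}) gives $r(X-1)\to-2m$. Thus
\begin{equation}\label{XT}
X(T)=1,\qquad \dot X(T)=2m .
\end{equation}

Finally, let $\vartheta$ be the angle between $\hat{\mathbf z}$ and $\mathbf k_{\rm s}+\mathbf k_{\rm o}$. This vector has length $2\cos(\alpha/2)$ and $z$-component $x_{\rm o}-x_{\rm s}=d$, so $d=2\cos(\alpha/2)\cos\vartheta$. Equations (\ref{twist}) and (\ref{M}) now give our main result. \emph{For every scattering ray with $\alpha\ne\pi$,}
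\begin{equation}\label{law}
\boxed{\ \sin\frac\chi2=\cos\vartheta\;\sqrt{Y(T)}\,\sin\delta,\qquad
\delta=a\int_0^T\left(\frac1X-\frac1Y\right)\mathrm d\tau ,\ }
\end{equation}
\emph{where $Y$ and $X$ are the solutions of (\ref{C}) and (\ref{Xode}) with a pole at $\tau=0$.} The amplitude $\mathcal A=\sqrt{Y(T)}\sin\delta$ depends only on $\lambda$, $\eta$ and the parameters of the metric. Equation (\ref{U3}) supplies $\cos(\chi/2)$, and so removes the ambiguity of the arcsine:
\begin{equation}\label{tan}
\tan\frac\chi2=\frac{(x_{\rm o}-x_{\rm s})\,Y(T)\sin\delta}{2\,(\cos\delta+H\sin\delta)} .
\end{equation}
When $x_{\rm o}=x_{\rm s}$ or $Y(T)=\infty$, these formulae are read as limits. A form that is regular for all rays follows from (\ref{Ydef}):
\begin{equation}\label{regular}
\cos^2\frac\alpha2\,\sin^2\frac\chi2
=\frac14\left[d^2+\frac{(\dot x_{\rm s}+\dot x_{\rm o})^2+s^2d^2}{K}\right]\sin^2\delta .
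\end{equation}

\subsection{The sign of the phase and the rays without rotation}

Suppose that $m$, $l$ and $Q$ do not all vanish, so that $S(X)>0$ for $X>1$. We claim that $X\le Y$ on $(0,T]$, with strict inequality near $\tau=0$.

The function $X$ decreases from $+\infty$ to a minimum and then increases until its next pole. It has no pole in $(0,T]$. If it is already increasing at time $\tau$, then $X(\tau)\le X(T)=1\le Y(\tau)$. If it is still decreasing and $X(\tau)\le\inf Y$, there is nothing to prove. In the remaining case,
\begin{equation}
\tau=\int_{X(\tau)}^\infty\frac{\mathrm dX'}{\sqrt{\mathcal C+S}}<\int_{X(\tau)}^\infty\frac{\mathrm dX'}{\sqrt{\mathcal C}} .
\end{equation}
The right-hand side is the time at which $Y$ first falls to the value $X(\tau)$, so $Y(\tau)>X(\tau)$. This proves the claim. Consequently \emph{for $a\neq0$ the phase $\delta$ is non-zero and has the sign of $a$, however strong the deflection.} In particular, $\sin(\chi/2)$ has the sign of $a\cos\vartheta$ as long as $|\delta|<\pi$ and $T$ precedes the next pole of $Y$.

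Next we find the zeros of $\chi$. The bracket in (\ref{regular}) vanishes exactly when $x_{\rm o}=x_{\rm s}$ and $\dot x_{\rm o}=-\dot x_{\rm s}$. The function $x$ solves the reversible equation $\ddot x=-Kx-2y(\lambda-p)$. By uniqueness, these two conditions are equivalent to $x(T-\tau)=x(\tau)$, and so to $\dot x(T/2)=0$. Therefore
\begin{equation}\label{zeros}
\chi\equiv0\pmod{2\pi}\quad\Longleftrightarrow\quad
\dot x=0\ \text{at closest approach},\quad\text{or}\quad \delta\in\pi\mathbb Z .
\end{equation}
The first alternative includes the equatorial rays of Kerr--Newman. The second includes all rays when $a=0$, for any $m$, $l$ and $Q$.

For a rotating black hole the second alternative occurs infinitely often. Let $m>0$ and $a\ne0$. Let $(\lambda,\eta)$ tend to a critical value, so that $r_{\min}$ tends to a double root $r_c$ of $R$ outside the outer horizon; in particular $r_c>m$. The equations $R=R'=0$ give $2P/K=1-m/r_c$ at $r_c$. The time $T$ diverges, and all but a bounded part of it is spent in any given neighbourhood of $r_c$. There $X$ is close to $1-m/r_c$, whereas $Y\geq1$. Elsewhere the integrand in (\ref{law}) is non-negative. Hence
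\begin{equation}\label{strong}
\liminf\frac{\delta}{aT}\ \ge\ \frac{m}{r_c-m}>0 .
\end{equation}
The phase is continuous in $(\lambda,\eta)$, and tends to zero in the weak field by Sec.~\ref{sec:weak}. Every path of scattering rays from the weak field to such a critical value therefore meets all the levels $|\delta|=n\pi$, $n=1,2,\dots$. On these levels the rotation vanishes for every direction of incidence compatible with $(\lambda,\eta)$.

\section{The weak deflection limit}\label{sec:weak}

\subsection{All orders in the spin}

Fix $a$, $\lambda$ and $\eta$. Put $b^2=\lambda^2+\eta$, and assume that
\begin{equation}
q(\xi)=b^2+2a\lambda\,\xi+a^2\xi^2>0\qquad\text{for }-1\le\xi\le1 .
\end{equation}
We expand in $m$, $l$ and $Q$, and write $\mathcal O_n$ for terms of degree at least $n$ in these three parameters. When they vanish, $\mathcal C$ reduces to $\mathcal C_0(Y)=(Y-1)Y^2\,q(2/Y-1)$. Then $X$ and $Y$ coincide with a function $Y_0$, which falls to its minimum $1$ at a finite time $T_0$, with $\ddot Y_0(T_0)=q(1)/2$.

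The function $v=1/X$ satisfies
\begin{equation}
\dot v^2=v(1-v)\left[K-4cv+4(a^2-l^2+Q^2)v^2\right]+4m^2v^4 .
\end{equation}
It thus solves a polynomial equation of second order with $v(0)=\dot v(0)=0$, and is analytic in $\tau$, $m^2$, $l^2$ and $Q^2$. Setting $\mu^2=Q^2=0$ in it gives $1/Y$. It follows that
\begin{equation}
1/X-1/Y=D(\tau)+\mathcal O_4,
\end{equation}
where $D$ is linear in $\mu^2$ and $Q^2$. The first condition in (\ref{XT}) forces $T$ to be close to $T_0$. The second, with the implicit function theorem, shows that $T$ is analytic in the parameters and that
\begin{equation}\label{Texp}
T=T_0+\frac{4m}{q(1)}+\mathcal O_2,\qquad Y(T)=1+\mathcal O_2 .
\end{equation}

For $\tau<T_0$, the first variation of $\tau=\int_X^\infty(\mathcal C+S)^{-1/2}\mathrm dX'$ with respect to $S$ gives
\begin{equation}
D=\frac{\sqrt{\mathcal C_0(Y_0)}}{2Y_0^2}\int_{Y_0}^\infty\frac{S(Y')\,\mathrm dY'}{\mathcal C_0(Y')^{3/2}} .
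\end{equation}
Letting $Y_0\to1$ yields $D(T_0)=4\mu^2/q(1)$. Using $\mathrm d\tau=-\mathrm dY_0/\sqrt{\mathcal C_0}$ and exchanging the order of integration, we obtain
\begin{equation}
\frac\delta a=\frac12\int_1^\infty\left(1-\frac1Y\right)\frac{S\,\mathrm dY}{\mathcal C_0^{3/2}}+\frac{16m\mu^2}{q(1)^2}+\mathcal O_4 .
\end{equation}
At zeroth order (\ref{U3}) gives $U_3=1$. By continuity, the value of $\chi$ in (\ref{law}) is then the one close to zero. The substitution $Y=2/(1+\xi)$ leads to
\begin{equation}\label{allspin}
\boxed{\ \chi=a\cos\vartheta\left\{\frac12\int_{-1}^1\frac{(1+\xi)^2\left[\mu^2(1+\xi)+Q^2(1-\xi)\right]}{(b^2+2a\lambda\xi+a^2\xi^2)^{3/2}\sqrt{1-\xi^2}}\,\mathrm d\xi
+\frac{32\,m\mu^2}{\left[\eta+(\lambda+a)^2\right]^2}+\mathcal O_4\right\}.\ }
\end{equation}
No expansion in $a$ has been made. There is no term of first order in $(m,l,Q)$, and the term of third order is rational and independent of $Q$.

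\subsection{The series through fifth order}

Now let $m$, $a$, $l$ and $Q$ all be $O(\varepsilon b)$, with $\lambda/b$ bounded, and choose units in which $b=1$. The argument above shows that $\mathcal A/a$ is analytic in all four parameters. In (\ref{allspin}) we use
\begin{equation}
q^{-3/2}=1-3a\lambda\xi+\tfrac32a^2(5\lambda^2-1)\xi^2+\cdots .
\end{equation}
The moments of $1$, $\xi$ and $\xi^2$ against the remaining factor are $\frac\pi4(5\mu^2+Q^2)$, $\frac\pi{16}(15\mu^2+Q^2)$ and $\frac\pi{16}(13\mu^2+Q^2)$. The terms of degree four in $(m,l,Q)$ are needed only at $a=0$, and are computed in the Appendix. The result is
\begin{equation}\label{series}
\chi=a\cos\vartheta\left[\chi_2+\chi_3+\chi_4+O(\varepsilon^5)\right],
\end{equation}
where
\begin{equation}\label{coeffs}
\begin{aligned}
\chi_2&=\frac\pi4\,(5\mu^2+Q^2),\\
\chi_3&=32\,m\mu^2-\frac{3\pi}{16}\,a\lambda\,(15\mu^2+Q^2),\\
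\chi_4&=\frac{3\pi}{32}\,a^2(5\lambda^2-1)(13\mu^2+Q^2)-128\,a\lambda\,m\mu^2
+\frac{21\pi}{64}\,(99\mu^4-18\mu^2Q^2-Q^4)\\
&\quad+3\pi\,(2m^2-l^2)(5\mu^2-Q^2)+\frac\pi2\,(m^2-2l^2)(5\mu^2+Q^2).
\end{aligned}
\end{equation}
For Kerr, the part of order $m^2$ begins with $\frac54\pi m^2a\cos\vartheta\,(1-\frac94a\lambda)$. The first term is the result of \cite{Ishihara}. Both terms agree with Eq.~(1.6) of \cite{Chen} for a black hole, which was obtained by an unrelated method.

At leading order $b$ and $\vartheta$ may be replaced by $r_{\min}$ and $\theta_{\rm o}$, so that
\begin{equation}\label{leading}
\chi\simeq\frac{\pi a\,(5m^2+5l^2+Q^2)\cos\theta_{\rm o}}{4r_{\min}^3}.
\end{equation}
This differs from (\ref{guo}) in the coefficient of $l^2$. It can be checked with the radial integrals evaluated in \cite{Guo}. For $a\to0$ and $b=1$ they read
\begin{equation}
\begin{aligned}
T&=\pi+4m+\tfrac\pi4\,(15m^2+7l^2-3Q^2)+\mathcal O_3,\\
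\Psi/a-T&=4m+\pi\,(5m^2+l^2-\tfrac12Q^2)+\mathcal O_3 .
\end{aligned}
\end{equation}
In the same limit $Y=J^2/\sin^2(J\tau/2)$ with $J^2=1+4l^2$, and (\ref{M}) becomes
\begin{equation}
\frac{2\delta}{a}=\left(\frac\Psi a-T\right)+\frac{4l^2T}{J^2}+\frac{\sin JT}{J^3}.
\end{equation}
The three terms contribute $\pi l^2$, $4\pi l^2$ and $-\frac{15}4\pi l^2$, with sum $\frac54\pi l^2$. The coefficient in (\ref{guo}) equals the sum of the first two alone.

\section{Conclusions and discussions}\label{sec:concl}

We have obtained the Faraday rotation in the KNTN space-time for a remote source and observer and an arbitrary deflection. The factor $\cos\theta_{\rm o}$ of the weak field formula has the exact counterpart $\cos\vartheta$. The remaining amplitude compares two elliptic functions, one from the radial motion and one from the polar motion. This comparison fixes the sign of the phase $\delta$, and gives the zeros (\ref{zeros}) and the expansions (\ref{allspin}) and (\ref{series}).

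The two cubics in (\ref{C}) and (\ref{Xode}) coincide when $Q=0$ and $m=\pm\mathrm il$. These are the complex parameters for which the curvature is self-dual or anti-self-dual \cite{Adamo}. In vacuum, every order of the weak deflection series therefore carries the factor $m^2+l^2$. This explains why $m^2$ and $l^2$ have equal coefficients in (\ref{leading}).

The derivation of (\ref{M}) uses the function $\Delta$ only through $T$, $\Psi$ and the limit $\Delta/r^2\to1$. The conformal Killing--Yano forms exist for arbitrary $\Delta(r)$ \cite{FKK}. The law (\ref{law}), with $\delta$ taken from (\ref{M}), thus holds also for rotating metrics with a bounded mass function $m(r)$. The sign of $\delta$ has been established only for KNTN.

Our results concern geometrical optics and the scattering-plane convention. Other choices of polarisation basis, such as those of \cite{NouriZonoz,Brodutch,Parvin}, define different angles. We have not treated a source or observer at a finite distance.

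\appendix*

\section{The function $Y$ and the terms of degree four}

\subsection{Proof of Eq.~(\ref{C})}

Write $\mathcal F=-y^4+f_2y^2+2Kly+f_0$, with $f_2=2c-K$ and $f_0=K(a^2-l^2)-c^2$. Since $Y$ depends only on $\tau_+-\tau_-$, we may place $\tau_-$ at a turning point $y_*$ of $y$. Then $g=\dot y/(y-y_*)$ and $s=y+y_*$, where $y=y_+$. Put
\begin{equation}
z=\frac{\mathcal F'(y_*)}{y-y_*},\qquad n=f_2-2y_*^2,
\end{equation}
so that $\mathcal F'(y_*)=2y_*n+2Kl$. The Taylor expansion of $\mathcal F$ at $y_*$ gives
\begin{equation}
W:=g^2+s^2=z+n,\qquad
\dot z^2=z^3+(n-4y_*^2)z^2-4y_*\mathcal F'(y_*)z-\mathcal F'(y_*)^2 .
\end{equation}
Therefore
\begin{equation}
\dot W^2=W(W-n)^2-4(y_*W+Kl)^2=W^3-2f_2W^2+(f_2^2+4f_0)W-4K^2l^2,
\end{equation}
where $\mathcal F(y_*)=0$ was used in the last step. The right-hand side equals $K^2\,\mathcal C(1+W/K)$. As $Y=1+W/K$, this is (\ref{C}).

\subsection{The terms of degree four at $a=0$}

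Take $a=0$ and $K=b^2=1$, so that $\mathcal C(Y)=Y^2(Y-J^2)$ with $J^2=1+4l^2$. With $\varphi=J\tau$, $\Phi=JT$ and $X=J^2\zeta$, Eq.~(\ref{Xode}) becomes
\begin{equation}
\left(\frac{\mathrm d\zeta}{\mathrm d\varphi}\right)^2=\zeta^2(\zeta-1)+A+B(\zeta-1),\qquad
A=\frac{4(\mu^2+4l^2Q^2)}{J^6},\qquad B=\frac{4Q^2}{J^4}.
\end{equation}
The law (\ref{law}) gives
\begin{equation}\label{Aa}
\lim_{a\to0}\frac{2\mathcal A}{a}=\frac{2\,\mathcal E}{J^2\sin(\Phi/2)},\qquad
\mathcal E=\int_0^\Phi\left(\frac1\zeta-\sin^2\frac\varphi2\right)\mathrm d\varphi .
\end{equation}

Let $\zeta$ attain its minimum at $\varphi=\omega$, and write $\Phi=\omega+\sigma$. By (\ref{XT}) and (\ref{Texp}), $\sigma$ is odd in $m$ and $\sigma=4m+\mathcal O_3$. We split
\begin{equation}\label{split}
\mathcal E=\int_0^\omega\left(\frac1\zeta-1\right)\mathrm d\varphi
+\int_\omega^{\omega+\sigma}\left(\frac1\zeta-1\right)\mathrm d\varphi+\frac{\Phi+\sin\Phi}{2}.
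\end{equation}
The second integral is odd in $m$ and even in $l$ and $Q$, so it has no terms of even degree. The last term is $\frac\pi2+\frac1{12}(\Phi-\pi)^3+\mathcal O_5$. Its part of degree four is that of $4m^2(\omega-\pi)$.

The first integral and $\omega$ are each one half of a contour integral in $\zeta$ around the cut from $\zeta(\omega)$ to $+\infty$. On a fixed contour the binomial series in $A$ and $B$ converges uniformly when these are small. Each term is a beta function, since $\int_1^\infty(\zeta-1)^{j-1}\zeta^{-h}\mathrm d\zeta=\mathrm B(j,h-j)$, with the contour providing the continuation to negative $j$. Up to higher orders in $A$ and $B$,
\begin{equation}
\omega=\pi-\tfrac12\left[A\,\mathrm B(-\tfrac12,\tfrac72)+B\,\mathrm B(\tfrac12,\tfrac52)\right]=\pi+\tfrac{3\pi}{16}\,(5A-B),
\end{equation}
and
\begin{equation}
\begin{aligned}
\int_0^\omega\left(\frac1\zeta-1\right)\mathrm d\varphi
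&=-\frac\pi2+\frac12\left[A\,\mathrm B(\tfrac12,\tfrac72)+B\,\mathrm B(\tfrac32,\tfrac52)\right]\\
&\quad-\frac38\left[A^2\,\mathrm B(-\tfrac12,\tfrac{13}2)+2AB\,\mathrm B(\tfrac12,\tfrac{11}2)+B^2\,\mathrm B(\tfrac32,\tfrac92)\right]\\
&=-\frac\pi2+\frac{\pi}{32}\,(5A+B)+\frac{21\pi}{2048}\,(99A^2-18AB-B^2).
\end{aligned}
\end{equation}
Now insert $A=4\mu^2(1-12l^2)+16l^2Q^2+\mathcal O_6$ and $B=4Q^2(1-8l^2)+\mathcal O_6$. The parts of $\mathcal E$ of degree two and four are
\begin{equation}
\begin{aligned}
\mathcal E_2&=\frac\pi8\,(5\mu^2+Q^2),\\
\mathcal E_4&=\frac{21\pi}{128}\,(99\mu^4-18\mu^2Q^2-Q^4)+\frac{3\pi}2\,(2m^2-l^2)(5\mu^2-Q^2).
\end{aligned}
\end{equation}
Since $1/[J^2\sin(\Phi/2)]=1+2m^2-4l^2+\mathcal O_3$, the part of (\ref{Aa}) of degree four is $2\mathcal E_4+4(m^2-2l^2)\mathcal E_2$. These are the last three terms of $\chi_4$ in (\ref{coeffs}).

\begin{thebibliography}{99}

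\bibitem{Skrotskii} G. V. Skrotskii, Sov. Phys. Dokl. \textbf{2}, 226 (1957).

\bibitem{Plebanski} J. Pleba\'nski, Phys. Rev. \textbf{118}, 1396 (1960).

\bibitem{WalkerPenrose} M. Walker and R. Penrose, Commun. Math. Phys. \textbf{18}, 265 (1970).

\bibitem{ConnorsStark} P. A. Connors and R. F. Stark, Nature \textbf{269}, 128 (1977).

\bibitem{Ishihara} H. Ishihara, M. Takahashi and A. Tomimatsu, Phys. Rev. D \textbf{38}, 472 (1988).

\bibitem{Li} Z. Li, J. Qiao, W. Zhao and X. Er, \emph{Gravitational Faraday rotation of gravitational waves by a Kerr black hole}, arXiv:2204.10512.

\bibitem{Chen} W.-M. Chen, M.-Z. Chung, Y.-t. Huang and J.-W. Kim, \emph{Gravitational Faraday effect from on-shell amplitudes}, arXiv:2205.07305.

\bibitem{Jeong} K. Jeong, J.-W. Kim and S. Lee, \emph{Gravitational Faraday rotation, gravitational spin Hall effect, and spin-refined causality analysis from Magnusian matrix in effective field theories of gravity}, arXiv:2608.10871.

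\bibitem{AllOrder} \emph{The all-order structure of gravitational Compton scattering by Kerr black holes}, arXiv:2612.40902.

\bibitem{Brodutch} A. Brodutch, T. F. Demarie and D. R. Terno, \emph{Photon polarization and geometric phase in general relativity}, arXiv:1108.0973.

\bibitem{Farooqui} A. Farooqui, N. Kamran and P. Panangaden, \emph{An exact expression for photon polarization in Kerr geometry}, arXiv:1306.6292.

\bibitem{Parvin} B. A. Parvin and M. T. Lusk, \emph{Gravitational Faraday holonomy}, arXiv:2501.07483.

\bibitem{Salehi} K. Salehi and A. E. Broderick, \emph{Gravitational Faraday rotation in photon rings: a probe of frame dragging in general axisymmetric spacetimes}, arXiv:2612.33570.

\bibitem{NouriZonoz} M. Nouri-Zonoz, Phys. Rev. D \textbf{60}, 024013 (1999).

\bibitem{Guo} H. Guo, \emph{Gravitational Faraday rotation of light propagation in the Kerr--Newman--Taub--NUT space-time}, arXiv:2307.09234; Eur. Phys. J. Plus (2024), doi:10.1140/epjp/s13360-024-05139-6. Our comparisons refer to the arXiv text of July 2023.

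\bibitem{Carter} B. Carter, Commun. Math. Phys. \textbf{10}, 280 (1968).

\bibitem{FKK} V. P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Living Rev. Relativ. \textbf{20}, 6 (2017), arXiv:1705.05482.

\bibitem{Whittaker} E. T. Whittaker, \emph{A Treatise on the Analytical Dynamics of Particles and Rigid Bodies}, 4th ed. (Cambridge University Press, 1937).

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Sec.~20.6.

\bibitem{Adamo} T. Adamo, B. Araneda and S. Seet, \emph{The dual twistor theory of self-dual black holes}, arXiv:2601.05037.

\end{thebibliography}

\end{document}
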